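\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Return times without rates of mixing]{Return times in random dynamics without rates of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider random subshifts over a countable alphabet whose sample measures and marginal measure are $\psi$-mixing, with no assumption on the rate. We show that for almost every realisation the visits to the cylinders around a given point, counted over the deterministic Kac time, are asymptotically Poisson if the point is not periodic. At a periodic point there is a limit law if and only if the extremal index exists, and it is then P\'olya--Aeppli. If the marginal measure is only $\alpha$-mixing, we obtain the same conclusions under a polynomial rate whose exponent we prove to be optimal. The main tool is that for every $\psi$-mixing measure the dependence between neighbouring blocks is summable over dyadic scales.
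\end{abstract}

\maketitle

\section{Introduction}

In a deterministic system with good mixing properties, the number of visits to a small cylinder is approximately Poisson distributed, unless the cylinder is centred at a periodic point, where the visits come in clusters. The effect of periodicity on the first return was found by Hirata~\cite{Hir} for Axiom~A systems. For $\psi$-mixing measures Haydn and Vaienti~\cite{HV} identified the law of the number of visits as P\'olya--Aeppli. The limit theorem there does not depend on how fast the measure mixes.

For random subshifts, a quenched exponential law at typical points was proved by Rousseau, Saussol and Varandas~\cite{RSV}. Rousseau and Todd~\cite{RT} extended it to all points, and Haydn and Todd~\cite{HT} proved the quenched P\'olya--Aeppli law at periodic points. In these papers time is scaled by the marginal measure, so that the observation time does not depend on the realisation. The price is a sufficiently fast polynomial rate of mixing, which is needed for a Borel--Cantelli argument and is assumed even when the marginal measure is $\psi$-mixing.

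Later work has gone in two directions. Crimmins and Saussol~\cite{CS} (at non-periodic points) and Atnip, Froyland, Gonz\'alez-Tokman and Vaienti~\cite{AFGV} (by spectral methods) allow any ergodic driving, but their scaling depends on the realisation. Amorim, Haydn and Vaienti~\cite{AHV} keep the deterministic scaling and obtain compound Poisson laws on manifolds from polynomial decay of quenched and annealed correlations. Auer~\cite{Auer} proves Poisson laws for smooth systems from mixing of all orders at a stretched exponential rate. All almost sure results with the deterministic scaling that we know of require at least polynomial decay.

Here we return to the setting of~\cite{HT} and show that, when the marginal measure is $\psi$-mixing, no rate is needed at all. When it is only $\alpha$-mixing a rate is needed, and we determine the critical exponent.

\subsection{Setting and conditions}

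Let $\theta$ be a measure preserving map of a probability space $(\Omega,\PP)$, and let $\sigma$ be the shift on $\Sigma=\N^{\N_0}$. We are given a measurable family of probability measures $\mu_\omega$ on $\Sigma$ with $\sigma_*\mu_\omega=\mu_{\theta\omega}$, and we write $\mu=\int\mu_\omega\,d\PP$ for the marginal measure. The sample measures of a random subshift of finite type as in~\cite{HT} form such a family. Ergodicity of $\theta$ will not be used. After discarding a null set we assume that all conditions hold for every $\omega$.

For $I\subset\N_0$ let $\F_I$ be the $\sigma$-algebra generated by the coordinates in $I$. Let $\psi$ be a non-increasing function with $\psi(k)\to0$. A probability measure $\rho$ on $\Sigma$ is \emph{$\psi$-mixing} if
\[
|\rho(U\cap V)-\rho(U)\rho(V)|\le\psi(k)\rho(U)\rho(V)
\qquad(U\in\F_{[0,n)},\ V\in\F_{[n+k,\infty)}).
\]
It is \emph{$\alpha$-mixing} if the same holds with the right hand side replaced by $\alpha(k)$, where $\alpha(k)\downarrow0$.

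Fix $x\in\Sigma$, let $A_n$ be the $n$-cylinder containing $x$, and suppose that $\mu(A_n)>0$ for all $n$. Our conditions on the sample measures are:
\begin{itemize}
\item[(A)] every $\mu_\omega$ is $\psi$-mixing, with $\psi$ independent of $\omega$;
\item[(B)] $\sup_\omega\sup_{a\in\N}\mu_\omega(\{y:y_0=a\})<1$.
\end{itemize}
On the marginal measure we impose one of the following:
\begin{itemize}
\item[(C)] $\mu$ is $\psi$-mixing;
\item[(C$'$)] there are $\eta_0,\eta_1\in(0,1)$ with $\mu(A_n)\ge\eta_0^n$ and $\sup_\omega\mu_\omega(A_n)\le\eta_1^n$ for large $n$, and $\mu$ is $\alpha$-mixing with $\alpha(k)=O(k^{-q})$ for some
\[
q>\kappa-1,\qquad\text{where }\kappa=\frac{\log\eta_0}{\log\eta_1}\ge1 .
\]
\end{itemize}
In neither case is anything assumed about the speed at which $\psi$ tends to zero. We study the counting functions
\[
\zeta_n^t=\sum_{j=1}^{N_n(t)}\one_{A_n}\circ\sigma^j,\qquad N_n(t)=\left[\frac t{\mu(A_n)}\right],\quad t\ge0 .
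\]

The main result is Theorem~\ref{main}. It says that under (A), (B) and either (C) or (C$'$), for $\PP$-almost every $\omega$, the laws of $\zeta_n^t$ under $\mu_\omega$ and under $\mu$ are asymptotically equal. If $x$ is not periodic, $(\zeta_n^t)_{t\ge0}$ converges to a Poisson process. If $x$ has minimal period $m$, there is a limit if and only if
\begin{equation}\label{vartheta}
\vartheta=\lim_{n\to\infty}\frac{\mu(A_{n+m})}{\mu(A_n)}
\end{equation}
exists, and the limit is then a P\'olya--Aeppli process. Theorem~\ref{sharp} shows that the number $\kappa-1$ in (C$'$) cannot be lowered, for any $\kappa>1$.

For comparison, \cite{RT} and~\cite{HT} ask that both the sample measures and the marginal measure mix at rate $o(k^{-q})$ for some $q>2\kappa$. In the arXiv version of~\cite{HT} the quotient is inverted, so that the condition reads $q>2/\kappa$. For $\kappa\le2$ this still implies ours. For $\kappa>2$ Theorem~\ref{sharp} shows that it must be read as a misprint. We do not decide the endpoint $q=\kappa-1$, nor whether $\phi$-mixing without a rate could replace (C).

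\subsection{Structure of the paper}

Section~\ref{sec.limit} reduces the limit law for a fixed $\omega$ to the convergence of the sums $\sum_{j\le N_n(t)}\mu_{\theta^j\omega}(A_{n+v})$, $v\ge0$. Their almost sure convergence is the real difficulty. As in~\cite{RSV,RT}, we prove it by showing that certain variances are summable in $n$. A direct use of mixing only bounds the $n$th variance by a value of $\psi$, and these values need not be summable. In Section~\ref{sec.scales} we show that the part of the dependence which belongs to a single dyadic scale is nevertheless always summable. Section~\ref{sec.main} contains the main theorem, and Section~\ref{sec.examples} the examples.

\section{Generating functions and a limiting result}\label{sec.limit}

In this section we assume (A) and (B). We write $\rho_I$ for the law under $\rho$ of the coordinates in $I$. The \emph{gap} between two intervals of integers is the number of integers between them. If $\rho$ is $\psi$-mixing, $I_1<\dots<I_r$ are finite intervals with gaps at least $k$, and $\psi(k)\le1$, then by induction
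\begin{equation}\label{product}
(1-\psi(k))^{r-1}\bigotimes_{i=1}^r\rho_{I_i}\le\rho_{I_1\cup\dots\cup I_r}\le(1+\psi(k))^{r-1}\bigotimes_{i=1}^r\rho_{I_i}.
\end{equation}
For $U\subset\Sigma$ and a finite set $T$ of times put
\[
\zeta_U(T)=\sum_{j\in T}\one_U\circ\sigma^j,\qquad
\Lambda^\omega_U(T)=\mu_\omega(\zeta_U(T))=\sum_{j\in T}\mu_{\theta^j\omega}(U).
\]
Times $j$ with $\sigma^jy\in A_n$ are called \emph{visits} of $y$.

\subsection{Compound Poisson distribution}

The P\'olya--Aeppli distribution with parameters $s>0$ and $p\in[0,1)$ has generating function $\exp\big(s\frac{z-1}{1-pz}\big)$. It gives $r\ge0$ the weight $e^{-s}P_r(s,p)$, where $P_0=1$ and
\[
P_r(s,p)=\sum_{j=1}^r\binom{r-1}{j-1}p^{r-j}(1-p)^j\frac{s^j}{j!}\qquad(r\ge1).
\]
Since we do not assume that the limit~\eqref{vartheta} exists, we need more general exponents. Let $z\in[0,1]$, with the convention $0^0=1$. If $x$ is not periodic, put $\Gamma_n(z)=1-z$. If $x$ has minimal period $m$, put
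\[
\Gamma_n(z)=(1-z)-(1-z)^2\sum_{u\ge1}z^{u-1}\vartheta_{n,u},\qquad
\vartheta_{n,u}=\frac{\mu(A_{n+um})}{\mu(A_n)} .
\]
In both cases $0\le\Gamma_n(z)\le1-z$.

\subsection{Short returns}

The following estimates are standard; compare~\cite{GS} and \cite[Lemma~2.1]{RT}.

\begin{lemma}\label{short}
There are constants $C_0,C_1\ge1$ and $\eta\in(0,1)$, independent of $\omega$, with the following properties.

\noindent{\rm(a)} If $U\in\F_{[0,n)}$ and $V$ prescribes $l$ consecutive coordinates in $[n,\infty)$, then $\mu_\omega(U\cap V)\le C_0\eta^l\mu_\omega(U)$. In particular
\begin{equation}\label{lacunary}
\mu_\omega(A_n)\le C_0\eta^n,\qquad \mu(A_{n+l})\le C_0\eta^l\mu(A_n).
\end{equation}

\noindent{\rm(b)} Let $n$ be large, $T$ finite and $\Lambda=\Lambda^\omega_{A_n}(T)$. The $\mu_\omega$-expected number of pairs of visits in $T$ at distance at least $k\ge1$ is at most $C_1(\eta^k+n\eta^n)\Lambda+\Lambda^2$. Moreover
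\begin{equation}\label{second}
\mu_\omega(\zeta_{A_n}(T)^2)\le C_1(\Lambda+\Lambda^2).
\end{equation}
\end{lemma}

\begin{proof}
(a) Choose $g$ such that $\beta=(1+\psi(g))\sup_{\omega,a}\mu_\omega(y_0=a)<1$. Retain only every $(g+1)$st coordinate prescribed by $V$. Then (A) gives $\mu_\omega(U\cap V)\le\beta^{[l/(g+1)]}\mu_\omega(U)$.

(b) By (a), the probability of visits at both $j$ and $j+i$ is at most $C_0\eta^{\min(i,n)}\mu_{\theta^j\omega}(A_n)$. We use this for $i\le2n$. For $i>2n$ and $\psi(n)\le1$ the probability is at most $2\mu_{\theta^j\omega}(A_n)\mu_{\theta^{j+i}\omega}(A_n)$. Summing gives the first claim. The case $k=1$ gives~\eqref{second}, after increasing $C_1$.
\end{proof}

\subsection{Compound Poisson approximations}

\begin{proposition}\label{limiting}
Let $\omega$ be such that, for all integers $v\ge0$ and all $t>0$,
\begin{equation}\label{clock}
\Lambda^\omega_{A_{n+v}}\big([1,N_n(t)]\big)-t\,\frac{\mu(A_{n+v})}{\mu(A_n)}\longrightarrow0\qquad(n\to\infty).
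\end{equation}
Then for all $0=t_0<t_1<\dots<t_d$ and $z_1,\dots,z_d\in[0,1]$,
\begin{equation}\label{gf}
\mu_\omega\Big(\prod_{i=1}^dz_i^{\zeta_n^{t_i}-\zeta_n^{t_{i-1}}}\Big)
-\exp\Big(-\sum_{i=1}^d(t_i-t_{i-1})\Gamma_n(z_i)\Big)\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $s_i=t_i-t_{i-1}$ and $T_i=(N_n(t_{i-1}),N_n(t_i)-2n]$. By~\eqref{lacunary}, the probability of a visit at one of the $2nd$ omitted times tends to zero. Hence by~\eqref{product} the first term in~\eqref{gf} equals $\prod_i\mu_\omega\big(z_i^{\zeta_{A_n}(T_i)}\big)+o(1)$. We estimate one factor and drop the index $i$.

If $x$ has minimal period $m$, a \emph{cluster} is a maximal progression $j,j+m,\dots,j+(l-1)m$ of visits in $T$. If $x$ is not periodic, each visit is a cluster by itself. There is a sequence $k_n\to\infty$ such that visits in different clusters are at distance at least $k_n$. Indeed, in the non-periodic case the least $k\ge1$ with $A_n\cap\sigma^{-k}A_n\ne\emptyset$ tends to infinity. In the periodic case, visits at $j$ and $j+k$ with $k\le n-m$ force $x_{k+e}=x_e$ for $0\le e<m$. Then $\sigma^kx=x$, so $m$ divides $k$, and $j+m,j+2m,\dots,j+k$ are all visits.

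Let $\Phi=\sum(1-z^l)$, the sum being over the clusters and $l$ denoting their size. The difference $\Phi-(1-z^{\zeta_{A_n}(T)})$ lies between $0$ and the number of pairs of clusters. By Lemma~\ref{short}(b) and~\eqref{clock}, its expectation is at most $s^2+o(1)$.

Next we show that $\mu_\omega(\Phi)=s\Gamma_n(z)+o(1)$. In the non-periodic case this is~\eqref{clock} with $v=0$. In the periodic case put $c_0=1-z$ and $c_u=-(1-z)^2z^{u-1}$ for $u\ge1$. Taking second differences in $l$ shows that $1-z^l=\sum_{u\ge0}c_u(l-u)^+$. Since $\bigcap_{e=0}^u\sigma^{-em}A_n=A_{n+um}$ for $n\ge m$, it follows that
\[
\Phi=\sum_{u\ge0}c_u\,\zeta_{A_{n+um}}\big(\{j:j\in T,\ j+um\in T\}\big).
\]
For fixed $u$, the expectation of the $u$th count is $s\vartheta_{n,u}+o(1)$, by~\eqref{clock} and~\eqref{lacunary}. All these expectations are at most $\Lambda^\omega_{A_n}(T)=O(1)$, and $\sum|c_u|\le2$. The claim follows by dominated convergence.

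Thus $\mu_\omega(z^{\zeta_{A_n}(T)})$ differs from $e^{-s\Gamma_n(z)}$ by at most $2s^2+o(1)$. So the upper limit of the absolute value in~\eqref{gf} is at most $2\sum_is_i^2$. Refining the partition, with the $z_i$ repeated accordingly, does not change the expression in~\eqref{gf}, and makes this bound as small as we wish.
\end{proof}

\section{$\psi$-mixing measures and dependence on dyadic scales}\label{sec.scales}

This section uses only (A). For a $\psi$-mixing measure $\rho$ and finite intervals $I<J$ define
\[
h=\frac{d\rho_{I\cup J}}{d(\rho_I\otimes\rho_J)}-1,\qquad
\chi_\rho(I,J)=\|h\|_{L^3(\rho_I\otimes\rho_J)} .
\]
If the gap is at least $k$, then $\chi_\rho(I,J)\le\psi(k)$. Shrinking $I$ or $J$ replaces $h$ by a conditional expectation, so it does not increase $\chi_\rho(I,J)$. By H\"older's inequality,
\begin{equation}\label{decouple}
\Big|\int f\,d\rho_{I\cup J}-\int f\,d(\rho_I\otimes\rho_J)\Big|\le\chi_\rho(I,J)\,\|f\|_{L^{3/2}(\rho_I\otimes\rho_J)} .
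\end{equation}
For integers $k,a\ge0$ put
\[
\chi(k,a)=\int\chi_{\mu_\omega}(I,J)\,d\PP(\omega),\qquad\text{where $|I|=|J|=2^{k+a}$ and the gap is $2^k$.}
\]
By equivariance this does not depend on the position of the pair $I,J$.

\begin{proposition}\label{summable}
There are absolute constants $\delta_0>0$ and $C$ such that, if $k_0\ge2$ and $\psi(2^{k_0-2})\le\delta_0$, then for all $a\ge0$
\[
\sum_{k\ge k_0}\chi(k,a)\le C(a+1)\,\psi(2^{k_0-2}).
\]
\end{proposition}

Taking $\Omega$ to be a point, we see that this applies to every shift invariant $\psi$-mixing measure. The conclusion is a local form of the condition of summability along powers of two which Ibragimov~\cite{Ibr} assumed for the central limit theorem. Here it is not an assumption.

The proof shows that dependence on different scales can be added up across a single gap, where it is bounded by $\psi$. We use Riesz products, as in the classical proof of Sidon's theorem that a bounded lacunary Fourier series converges absolutely~\cite{Zyg}. A single Riesz product concentrates on rare events, over which we have no control. We therefore average over a tree of positions, which keeps the moments bounded, as in the multiplicative cascades of~\cite{KP}. We also use the inequality of von Bahr and Esseen~\cite{vBE}: for independent centred random variables $\xi_i$,
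\begin{equation}\label{vbe}
\EE\Big|\sum_i\xi_i\Big|^{3/2}\le2\sum_i\EE|\xi_i|^{3/2}.
\end{equation}

\begin{proof}
Fix a power of two $R$ with $\eps:=18R^{-1/3}\le1/160$, and $\delta_0>0$ with $(1+\delta_0)^{2R}\le2$. Put $\delta=\psi(2^{k_0-2})$ and $d=a+4+\log_2R$. In Steps 1--4 we work with one $\psi$-mixing measure $\rho$, which need not be invariant.

\smallskip\noindent\textbf{Step 1: the tree.}
A \emph{cell of level $k\ge k_0$} is an interval $V$ made of three consecutive intervals $I,G,J$ with $|I|=|J|=2^{k+a}$ and $|G|=2^k$. Thus $|V|\le2^{k+a+2}$. Let $M$ be the middle half of $G$, and let $M^+$ be the smallest interval containing $M$ and $J$. Put
\[
\chi_V=\chi_\rho(I,J),\qquad\gamma_V=\chi_\rho(I,M^+)+\chi_\rho(M,J).
\]
If $k-d\ge k_0$, we place $R$ cells of level $k-d$ inside $M$, with gaps at least $2^{k-d+a+2}$. There is room, because $2R\cdot2^{k-d+a+2}=|M|$. These are the \emph{children} of $V$. Starting from one root cell we obtain a finite tree, chosen independently of $\rho$. All gaps occurring below have length at least $2^{k_0-2}$.

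\smallskip\noindent\textbf{Step 2: the products.}
We consider functions of a pair $(y,y')\in\Sigma^2$ under two laws. Under $E$, the point $y$ has law $\rho$ and $y'=y$. Under $E'$, the points $y,y'$ are independent with law $\rho$. The corresponding $L^{3/2}$ norms are written $\|\cdot\|$ and $\|\cdot\|'$.

Fix a sign $\pm$, the same for all cells. For a cell $V$ let $h^\pm\ge0$ be the positive or negative part of the function $h$ of the pair $I,J$, and put
\[
c^\pm_V=\|h^\pm\|_{L^3(\rho_I\otimes\rho_J)},\qquad g_V(y,y')=\big(h^\pm(y_I,y'_J)/c_V^\pm\big)^2,
\]
with $g_V=0$ if $c_V^\pm=0$. Then
\begin{equation}\label{gain}
g_V\ge0,\qquad\|g_V\|'\le1,\qquad Eg_V-E'g_V=E'(hg_V)=\pm c_V^\pm .
\end{equation}
Define functions $Z_V\ge0$ from the leaves upwards. Let $\bar Z_V$ be the average of $Z_W$ over the children $W$ of $V$, with $\bar Z_V=1$ if $V$ is a leaf, and let
\[
Z_V=\frac{(1+g_V)\bar Z_V}{D_V},\qquad D_V=E'\big((1+g_V)\bar Z_V\big).
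\]
Then $E'Z_V=E'\bar Z_V=1$ and $D_V\ge1$. Put $z_V=EZ_V$ and $\bar z_V=E\bar Z_V$.

The function $Z_V$ is a positive linear combination of the products $\prod_{W\subset V'\subset V}(1+g_{V'})$, where $W$ runs over the leaves contained in $V$. Such a product depends only on coordinates of $y$ to the left of the central interval $G$ of $W$, and on coordinates of $y'$ to its right. Applying~\eqref{product} to each product separately gives
\begin{equation}\label{bounded}
|z_V-1|\le\delta,\qquad|\bar z_V-1|\le\delta .
\end{equation}

\smallskip\noindent\textbf{Step 3: moments.}
Put $Y_V=\bar Z_V-\bar z_V$ and $Y'_V=\bar Z_V-1$. We claim that
\begin{equation}\label{moments}
\|Y_V\|,\ \|Y'_V\|'\le\eps,\qquad\|Z_V\|,\ \|Z_V\|'\le3,\qquad D_V\le3 .
\end{equation}
For a leaf $Y_V=Y_V'=0$. Otherwise suppose that the claim holds for the children. Under either law, \eqref{product} bounds the joint distribution of the $R$ variables $Z_W$ by $(1+\delta)^{2R}\le2$ times the product of their distributions. After centring, each has norm at most $6$. So~\eqref{vbe} gives
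\[
\|Y_V\|,\ \|Y_V'\|'\le\big(2\cdot2\cdot R\cdot(6/R)^{3/2}\big)^{2/3}\le\eps .
\]
The function $\bar Z_V$ depends only on coordinates in $M$. By~\eqref{product} again, in either norm $(1+g_V)\bar Z_V$ is at most
\[
(1+\delta)^{4/3}\,\|1+g_V\|'\,(1+\delta+\eps)\le3 .
\]
Since $D_V\ge1$, this proves~\eqref{moments}.

\smallskip\noindent\textbf{Step 4: the gain at one cell.}
We first show that
\begin{equation}\label{error}
|E(g_VY_V)|\le2\eps\gamma_V,\qquad|E'(g_VY'_V)|\le2\eps\gamma_V .
\end{equation}
In each case we use~\eqref{decouple} twice to replace a block of coordinates by an independent copy.

Under $E$, first make $y_I$ independent of $y_{M^+}$. This changes the integral by at most
\[
\chi_\rho(I,M^+)\,\|g_VY_V\|_{L^{3/2}(\rho_I\otimes\rho_{M^+})}\le\chi_\rho(I,M^+)(1+\delta)^{2/3}\|g_V\|'\,\|Y_V\| .
\]
Then, with $y_I$ frozen, make $y_J$ independent of $y_M$. Integrating over $y_I$ and using Jensen's inequality, we see that this costs at most $\chi_\rho(M,J)\|g_V\|'\|Y_V\|$. The resulting integral is $E'g_V\cdot EY_V=0$.

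Under $E'$, first freeze $y'$ and make $y_I$ independent of $y_M$. By Jensen's inequality and~\eqref{product} this costs at most $\chi_\rho(I,M)(1+\delta)^{2/3}\|g_V\|'\|Y'_V\|'$. Then freeze $y_I,y_M$ and make $y'_J$ independent of $y'_M$, at cost at most $\chi_\rho(M,J)\|g_V\|'\|Y'_V\|'$. The resulting integral is $E'g_V\cdot E'Y_V'=0$. This proves~\eqref{error}.

Now
\[
D_Vz_V=\bar z_V(1+Eg_V)+E(g_VY_V),\qquad D_V=1+E'g_V+E'(g_VY'_V).
\]
By~\eqref{gain},
\[
D_V(z_V-\bar z_V)=\pm\bar z_Vc_V^\pm+E(g_VY_V)-\bar z_VE'(g_VY'_V).
\]
Using \eqref{bounded}, \eqref{error} and $1\le D_V\le3$, we obtain
\[
\pm(z_V-\bar z_V)\ge\tfrac14c_V^\pm-5\eps\gamma_V .
\]
Average this over the cells of each level, and sum over the levels of the tree. The left hand side telescopes to $\pm(z_{\rm root}-1)\le\delta$. Adding the results for the two signs, and using $\chi_V\le c_V^++c_V^-$, we get
\begin{equation}\label{tree}
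\sum_k\operatorname*{avg}_{V\text{ of level }k}\chi_V\le8\delta+40\eps\sum_k\operatorname*{avg}_{V\text{ of level }k}\gamma_V .
\end{equation}

\smallskip\noindent\textbf{Step 5: summation.}
Take $\rho=\mu_\omega$ and integrate~\eqref{tree} over $\omega$. For a cell of level $k$, the two pairs of intervals in $\gamma_V$ have gap $2^{k-2}$ and lengths at most $2^{k+a+1}$. So the integral of $\gamma_V$ is at most $2\chi(k-2,a+3)$, while that of $\chi_V$ is $\chi(k,a)$.

Let $S_K(a)=\sum_{k=k_0}^K\chi(k,a)$. We use one tree for each residue class of $k$ modulo $d$. Since $80\eps\le\frac12$, and the terms with $k-2<k_0$ are at most $\delta$,
\[
S_K(a)\le8d\delta+\tfrac12\big(S_K(a+3)+2\delta\big).
\]
This holds for all $a$, and $S_K(a)\le K\delta$ for all $a$. Iterating, we find
\[
S_K(a)\le\delta\sum_{j\ge0}2^{-j}\big(8(a+3j+4+\log_2R)+1\big)\le C(a+1)\delta,
\]
uniformly in $K$.
\end{proof}

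\section{Distribution near periodic and non-periodic points}\label{sec.main}

We now assume (A), (B) and one of (C), (C$'$), and prove~\eqref{clock} almost surely. Fix $t>0$ and an integer $v\ge0$. Constants $C$ and $c>0$ may depend on $t$, $v$, $x$ and the system, and $n$ is always large. In particular $\psi(n)\le\frac12$.

Write $A=A_n$. Let $K$ be the power of two in $[n^2,2n^2)$, and put
\[
L=[N_n(t)/K],\qquad D_i=((i-1)L,iL]\quad(1\le i\le K),\qquad p=L\mu(A),\qquad r=[\sqrt n].
\]
By~\eqref{lacunary}, $L$ grows at least exponentially in $n$. Also $Kp\le t$ and $t/(3n^2)\le p\le t/n^2$.

We first show that a block $D_i$ is very unlikely to carry much more than its mean $p$.

\begin{lemma}\label{overload}
There is a constant $C_2$ such that for each block $D=D_i$,
\[
\PP\big(\Lambda_A^\omega(D)>C_2p\big)\le4\cdot2^{-r},\qquad\mu\big((\zeta_A(D)-2n)^+\big)\le Cp/n .
\]
\end{lemma}

\begin{proof}
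Put $\ell=2n$ under (C), and $\ell=[n^{-3}\eta_1^{-n}]$ under (C$'$). Cut $D$ into consecutive pieces of length $\ell$, the last one possibly shorter. Let $T_1<\dots<T_M$ be either all the odd-numbered or all the even-numbered pieces, and let $T$ be their union. Since $p/r\ge cn^{-5/2}$, we have $\Lambda_A^\omega(T_j)\le p/r$ for every $\omega$.

Let $H_j=\{\zeta_A(T_j)\ge1\}$ and $W=\sum_j\one_{H_j}$. The events $H_j$ depend on intervals of coordinates with gaps at least $\ell/2\ge n$, and $\sum_j\mu(H_j)\le p$. We claim that
\begin{equation}\label{annealed}
\mu(W\ge r)\le\frac{(2p)^r}{r!}+e^{-cn},\qquad\mu((W-1)^+)\le p^2+e^{-cn}.
\end{equation}
Under (C) this follows from~\eqref{product}, since $\one_{\{W\ge r\}}\le\binom Wr$ and $(W-1)^+\le\binom W2$. The same bounds hold for a sum $W^*$ of independent indicators with means $\mu(H_j)$.

Under (C$'$), let $f\colon\N_0\to\mathbb R$ have all its increments in $[0,1]$. Replace the $\one_{H_j}$ by independent copies one at a time, starting with the last. The $j$th replacement changes the expectation of $f(W)$ by the covariance of $\one_{H_j}$ with a $[0,1]$-valued function of $\sum_{i<j}\one_{H_i}$. Hence
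\[
|\mu(f(W))-\EE f(W^*)|\le M\alpha([\ell/2])\le C\eta_0^{-n}\ell^{-1-q}\le e^{-cn},
\]
where the last inequality holds because $1+q>\kappa$. Taking $f(w)=\one_{\{w\ge r\}}$ and $f(w)=(w-1)^+$ gives~\eqref{annealed}.

Put $B=16eC_1$, and suppose that $\Lambda^\omega_A(T)>2Bp$. Collecting consecutive pieces $T_j$ greedily, we obtain $r$ successive groups, each with $\Lambda_A^\omega$-mass between $Bp/r$ and $2Bp/r\le1$. By~\eqref{second} and the Cauchy--Schwarz inequality, each group contains a visit with $\mu_\omega$-probability at least $Bp/(2C_1r)$. By~\eqref{product},
\[
\mu_\omega(W\ge r)\ge\Big(\frac{Bp}{4C_1r}\Big)^r=\Big(\frac{4ep}r\Big)^r .
\]
Markov's inequality, \eqref{annealed} and $r!\ge(r/e)^r$ now give
\[
\PP\big(\Lambda_A^\omega(T)>2Bp\big)\le2^{-r}+e^{-cn}(r/p)^r\le2\cdot2^{-r}.
\]
Considering both parities proves the first assertion, with $C_2=4B$.

For the second, note that
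\[
(\zeta_A(T)-n)^+\le\sum_j(\zeta_A(T_j)-n)^++n(W-1)^+\le\frac1n\sum_j\zeta_A(T_j)^2+n(W-1)^+ .
\]
By~\eqref{second} and~\eqref{annealed}, the $\mu$-integral of the right hand side is at most $2C_1p/n+n(p^2+e^{-cn})\le Cp/n$. Adding the two parities completes the proof.
\end{proof}

\begin{lemma}\label{almostsure}
For $\PP$-almost every $\omega$, \eqref{clock} holds for all $v\ge0$ and $t>0$.
\end{lemma}

\begin{proof}
The first term in~\eqref{clock} is monotone in $t$ and the second is $1$-Lipschitz in $t$. It therefore suffices to consider rational $t$, and so to fix $t$ and $v$. Put $U=A_{n+v}\subset A$ and
\[
f_i=\min(\zeta_U(D_i),2n),\qquad X_i(\omega)=\mu_\omega(f_i),\qquad
\mathcal B_n=\big\{\omega:\max_i\Lambda^\omega_A(D_i)>C_2p\big\}.
\]
By Lemma~\ref{overload}, $\PP(\mathcal B_n)\le4K2^{-r}$. This decays faster than any power of $n$, and we call terms with that property \emph{negligible}.

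For $\omega\notin\mathcal B_n$, \eqref{second} gives
\[
0\le\Lambda_U^\omega(D_i)-X_i(\omega)\le\mu_\omega(\zeta_A(D_i)^2)/(2n)\le Cp/n .
\]
Lemma~\ref{overload} gives $0\le L\mu(U)-\EE X_i\le Cp/n$. Summed over $i$, both errors are $O(1/n)$. The fewer than $K$ times in $(KL,N_n(t)]$ contribute $o(1)$, by~\eqref{lacunary}. So, by the Borel--Cantelli lemma, it is enough to prove that
\begin{equation}\label{variances}
\sum_n\Var_\PP\Big(\sum_{i=1}^KX_i\Big)<\infty .
\end{equation}

The pairs $(i,i')$ with $|i-i'|\le1$ contribute to the variance at most $3KC_2^2p^2$ plus a negligible term. This is $O(n^{-2})$.

For a pair with $i'\ge i+2$, take the largest $j$ for which the dyadic intervals $Q\ni i$ and $Q'\ni i'$ of length $2^j$ in $\{1,\dots,K\}$ are neither equal nor adjacent. Their parents are then adjacent. In this way these pairs are partitioned into products $Q\times Q'$, at most $2K2^{-j}$ of them for each $j$. For one such product put $F=\sum_{i\in Q}f_i$ and $F'=\sum_{i\in Q'}f_i$. Then
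\begin{equation}\label{total}
\Cov_\PP\Big(\sum_{i\in Q}X_i,\sum_{i\in Q'}X_i\Big)=\Cov_\mu(F,F')-\int\Cov_{\mu_\omega}(F,F')\,d\PP(\omega).
\end{equation}
Let $k=j+[\log_2L]-1$. The functions $F$ and $F'$ depend on intervals of coordinates $I<J$ whose gap is at least $2^jL-n-v\ge2^k$. These lie in an interval of length at most $5\cdot2^jL\le2^{k+5}$. By translation and monotonicity, $\int\chi_{\mu_\omega}(I,J)\,d\PP\le\chi(k,5)$.

Since $F$ is integer valued and $2^jp\le t$, we have for $\omega\notin\mathcal B_n$, by~\eqref{second},
\[
\mu_\omega(F^{3/2})\le\mu_\omega(F^2)\le C2^jp .
\]
The same holds for $F'$, and always $0\le F,F'\le2nK$. So~\eqref{decouple} bounds the last term of~\eqref{total} in absolute value by $C\chi(k,5)(2^jp)^{4/3}$ plus a negligible term.

Under (C), integration over $\omega$ gives $\mu(F^{3/2}),\mu(F'^{3/2})\le C2^jp$. Hence $|\Cov_\mu(F,F')|\le C\chi^*(k,5)(2^jp)^{4/3}$, where $\chi^*$ is the coefficient of Section~\ref{sec.scales} for the single measure $\mu$. Under (C$'$), $|\Cov_\mu(F,F')|\le(2nK)^2\alpha(2^k)$ is negligible, because $2^k\ge L/4$.

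Put $b_k=\chi(k,5)+\chi^*(k,5)$ under (C), and $b_k=\chi(k,5)$ under (C$'$). By Proposition~\ref{summable}, $\sum_{k\ge k_0}b_k<\infty$ for a suitable $k_0$, and all the $k$ above exceed $k_0$ when $n$ is large. Apart from negligible terms, the products with a given $j$ contribute at most
\[
CK2^{-j}b_k(2^jp)^{4/3}\le Cb_k\big(2^k\mu(A_n)\big)^{1/3},
\]
and here $2^k\mu(A_n)\le t$. There are at most $4K$ products in all, so
\[
\Var_\PP\Big(\sum_iX_i\Big)\le\frac C{n^2}+C\sum_{\substack{k\ge k_0\\2^k\mu(A_n)\le t}}b_k\big(2^k\mu(A_n)\big)^{1/3}.
\]
For fixed $k$, the second inequality in~\eqref{lacunary} shows that the sum of $(2^k\mu(A_n))^{1/3}$ over all $n$ with $2^k\mu(A_n)\le t$ is bounded by a constant independent of $k$. Exchanging the sums over $n$ and $k$ proves~\eqref{variances}.
\end{proof}

\begin{theorem}\label{main}
Let $x\in\Sigma$ satisfy $\mu(A_n)>0$ for all $n$. Assume {\rm(A)}, {\rm(B)}, and either {\rm(C)} or {\rm(C$'$)}. Then the following hold for $\PP$-almost every $\omega$.

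\noindent{\rm(a)} The asymptotic formula~\eqref{gf} holds, and for every $t>0$
\[
\sum_{r\ge0}\big|\mu_\omega(\zeta_n^t=r)-\mu(\zeta_n^t=r)\big|\longrightarrow0 .
\]

\noindent{\rm(b)} If $x$ is not periodic, the finite dimensional distributions of $(\zeta_n^t)_{t\ge0}$ under $\mu_\omega$ converge to those of a Poisson process of rate one.

\noindent{\rm(c)} Let $x$ have minimal period $m$. If the limit $\vartheta$ in~\eqref{vartheta} exists, then $\Theta=1-\vartheta>0$ and
\[
\mu_\omega(\zeta_n^t=r)\longrightarrow e^{-\Theta t}P_r(\Theta t,\vartheta)\qquad(t>0,\ r\ge0).
\]
The finite dimensional distributions converge to those of the process with stationary independent increments and these marginals. If the limit~\eqref{vartheta} does not exist, then $\mu_\omega(\zeta_n^t=0)$ converges for no $t>0$.
\end{theorem}

\begin{proof}
Lemma~\ref{almostsure} and Proposition~\ref{limiting} give~\eqref{gf} for almost every $\omega$. By bounded convergence it also holds with $\mu$ in place of $\mu_\omega$. Any subsequence has a further subsequence along which $\Gamma_n$ converges pointwise to some $\Gamma$: in the periodic case choose it so that every $\vartheta_{n,u}$ converges. Since $0\le\Gamma(z)\le1-z$, the function $e^{-t\Gamma(z)}$ is continuous at $z=1$. So both laws of $\zeta_n^t$ converge along this subsequence to the same probability distribution on $\N_0$. On $\N_0$ weak convergence implies convergence in total variation, and (a) follows.

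Part (b) is~\eqref{gf} with $\Gamma_n(z)=1-z$.

For (c), suppose that $\vartheta$ exists. Then $\vartheta_{n,u}\to\vartheta^u$ for every $u$, and $\vartheta<1$ by~\eqref{lacunary}. Hence
\[
\Gamma_n(z)\longrightarrow(1-z)-\frac{(1-z)^2\vartheta}{1-\vartheta z}=\Theta\,\frac{1-z}{1-\vartheta z},
\]
and~\eqref{gf} gives the stated limit. Conversely, taking $z=0$ in~\eqref{gf} gives
\[
\mu_\omega(\zeta_n^t=0)=e^{-t(1-\vartheta_{n,1})}+o(1),
\]
which converges only if $\vartheta_{n,1}$ does.
\end{proof}

\section{Examples}\label{sec.examples}

\subsection{Bernoulli measures over a slowly mixing base}

Let $\omega=(\omega_j)_{j\in\Z}$ be any stationary $\psi$-mixing process. Its rate of mixing may be arbitrarily slow~\cite{KO}. Let $\vec p(\omega_0)$ be a probability vector on $\N$ whose entries are uniformly bounded away from one, and put $\mu_\omega=\bigotimes_{j\ge0}\vec p(\omega_j)$. Conditions (A) and (B) are clear. For $U\in\F_{[0,n)}$ and $V\in\F_{[n+k,\infty)}$ we have $\mu(U\cap V)=\int\mu_\omega(U)\mu_\omega(V)\,d\PP$. The two factors are non-negative functions of $(\omega_j)_{j<n}$ and of $(\omega_j)_{j\ge n+k}$, so (C) holds as well. Thus Theorem~\ref{main} applies at every point of the support of $\mu$.

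Condition (B) cannot be omitted. If the $\omega_j\in\{1,2\}$ are independent and uniform, and $\vec p(\omega_0)$ is the point mass at $\omega_0$, then (A) and (C) hold but $\zeta_n^t$ is $\mu_\omega$-almost surely constant.

\subsection{A periodic point without a limit law}

It is known that good mixing does not force the limit~\eqref{vartheta} to exist; see~\cite{GHV}. Here is a small $\psi$-mixing example, with $\Omega$ a single point. Take the stationary Markov chain on three states with transition matrix
\[
\begin{pmatrix}0&1/2&1/2\\1/4&0&3/4\\1/2&0&1/2\end{pmatrix},
\]
and record the symbol $1$ in the first two states and $2$ in the third. The chain is irreducible and aperiodic, so the resulting measure satisfies (A), (B) and (C). Its stationary vector is proportional to $(4,2,7)$. At $x=111\cdots$ we find $\mu(A_2)/\mu(A_1)=5/12$ and $\mu(A_{n+2})=\mu(A_n)/8$. So the ratios in~\eqref{vartheta} alternate between $5/12$ and $3/10$, and the second alternative of Theorem~\ref{main}(c) occurs.

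\subsection{The exponent in (C$'$) is optimal}

\begin{theorem}\label{sharp}
Let $\kappa>1$ and $0<q<\kappa-1$. There are an invertible ergodic driving system, product measures $\mu_\omega$ on a full shift over a finite alphabet, and numbers $\eta_0,\eta_1\in(0,1)$ with $\log\eta_0/\log\eta_1=\kappa$, such that:
\begin{itemize}
\item {\rm(A)} and {\rm(B)} hold, and $\mu$ is $\alpha$-mixing with $\alpha(k)=O(k^{-q})$;
\item $\mu(A)\ge\eta_0^n$ and $\mu_\omega(A)\le\eta_1^n$ for all $\omega$, all large $n$ and all $n$-cylinders $A$;
\item at the fixed point $x=111\cdots$ the limit $\vartheta$ exists, but for $t=\frac12$ the sequence $\mu_\omega(\zeta_n^t=0)$ does not converge to $e^{-(1-\vartheta)t}$, even in probability.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $q<q_1<q_0<\kappa-1$, and an integer $B\ge2$ with $\lambda:=B^{-q_0}\le\frac13$. Put $\eta_1=B^{-1}$ and $\eta_0=B^{-\kappa}$.

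\smallskip\noindent\textbf{The driving system.}
For $n\ge0$ consider the words $s_n=a^nb$ and $l_n=(a^nb)^{B^n}$ in two letters $a,b$. Let $w$ be a random word which is $s_n$ with probability $c_*\lambda^n$ and $l_n$ with probability $c_*\lambda^nB^{-n}$. (The two weights of $s_0=l_0$ are added.) The normalising constant satisfies $c_*\ge(1-\lambda)/2\ge\lambda$. We have $\EE|w|^{1+q_1}<\infty$ and $\PP(|w|=1)>0$. Let $\omega=(w_j)_{j\in\Z}$ be a sequence of independent copies of $w$, and let $\theta$ be the shift.

Call $j$ a \emph{cut} if $i+|w_i|\le j$ for all $i<j$. This has probability $p_0=\prod_{i\ge1}\PP(|w|\le i)>0$, so there are almost surely infinitely many cuts in both directions. Beginning at a cut $j$, write the word $w_j$ on $[j,j')$, where $j'=j+|w_j|$, then write $w_{j'}$ beginning at $j'$, and so on. This procedure cannot jump over a cut. It therefore defines a sequence $\xi\in\{a,b\}^\Z$ which does not depend on the initial cut and is equivariant under $\theta$. Call $j$ a \emph{start} if a word is begun at $j$. This event is determined by $(w_i)_{i<j}$ and has some probability $u\ge p_0$. The letter $\xi_j$ is determined by $(w_i)_{i\le j}$.

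Let $\mu_\omega$ be the product measure whose $j$th factor is uniform on $\{1,\dots,B\}$ if $\xi_j=a$, and uniform on $\{B+1,\dots,2B\}$ if $\xi_j=b$. Then (A) and (B) hold, and $\mu_\omega(A)\le\eta_1^n$ for every $n$-cylinder $A$.

\smallskip\noindent\textbf{Cylinders.}
Any word of length $n$ in $a,b$, followed by $b$, is a concatenation of words $s_i$, and $s_i$ has probability at least $\lambda^{|s_i|}$. Hence $\mu(A)\ge u\lambda^{n+1}B^{-n}\ge\eta_0^n$ for all $n$-cylinders $A$ and large $n$.

Every word $w_j$ ends in $b$, so an occurrence of $a^n$ in $\xi$ lies inside one word. Summing over the start of that word, we get for $x=111\cdots$ and $n\ge1$
\[
\mu(A_n)=B^{-n}u\sum_{i\ge n}(i-n+1)\,2c_*\lambda^i=\frac{2uc_*}{(1-\lambda)^2}\Big(\frac\lambda B\Big)^n .
\]
Thus $\vartheta=\lambda/B$.

\smallskip\noindent\textbf{Mixing.}
Let $\mathcal E_k$ be the event that $[0,k]$ contains no cut. Outside $\mathcal E_k$, the sequence $(\xi_j)_{j\ge k}$ agrees with the one obtained by beginning the procedure at $0$, which is independent of $(\xi_j)_{j<0}$. A sample from $\mu$ is obtained by randomising the letters of $\xi$ independently, so we may take $\alpha(k)=2\PP(\mathcal E_k)$.

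Put $\ell=[k^{1-\eps}]$ with $\eps>0$ small. The probability that some $i<k$ has $|w_i|>\ell$ and $i+|w_i|>0$ is at most
\[
\sum_{i<k}\PP\big(|w|>\max(\ell,-i)\big)=O(k\ell^{-1-q_1}).
\]
If there is no such $i$, then $j\in[\ell,k]$ is a cut as soon as $i+|w_i|\le j$ for all $i\in[j-\ell,j)$. For $j=\ell,2\ell,\dots$ the latter conditions are independent, and each has probability at least $p_0$. So, for $\eps$ small enough,
\[
\PP(\mathcal E_k)\le O(k\ell^{-1-q_1})+(1-p_0)^{[k/\ell]}=O(k^{-q}).
\]

\smallskip\noindent\textbf{Failure of the limit law.}
Let $N=N_n(\frac12)$ and $\pi_n=c_*(\lambda/B)^n$. Then $N\pi_n$ is bounded away from $0$ and $\infty$. For $1\le j\le N/2$ let $E_j$ be the event that $j$ is a start and $w_j=l_n$. We have $\PP(E_j)=u\pi_n$, and $\PP(E_i\cap E_j)\le\pi_n^2$ for $i\ne j$. By the second moment inequality, $\PP(\bigcup_jE_j)\ge c>0$ for all large $n$.

For large $n$ we also have $|l_n|=(n+1)B^n\le N/2$. So on $\bigcup_jE_j$ there are $B^n$ disjoint occurrences of $a^n$ beginning in $[1,N]$. Under $\mu_\omega$ each of them independently produces a visit with probability $B^{-n}$. Hence, with probability at least $c$,
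\[
\mu_\omega(\zeta_n^{1/2}=0)\le(1-B^{-n})^{B^n}\le e^{-1},
\]
whereas $e^{-(1-\vartheta)/2}\ge e^{-1/2}$.
\end{proof}

\end{document}
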